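\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\xican}{\xi_{\mathrm{can}}}

\begin{document}

\title[Rational blowdowns and fillings of Seifert 3-manifolds]{An exact rational blowdown criterion for symplectic fillings of Seifert 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational blowdown, Seifert $3$-manifold, symplectic filling}

\begin{abstract}
Let $Y$ be a Seifert 3-manifold over $S^2$ with $n$ singular fibers and central weight $-b$, with its canonical contact structure. For the whole range $b\ge n+1$ we determine which minimal symplectic fillings of $Y$ are obtained from the minimal resolution by a sequence of rational blowdowns. Choi and Park settled the case $b\ge n+2$ and showed that their condition is not sufficient for $b=n+1$. We identify the one remaining obstruction, and we show that allowing blow-ups and blow-downs yields no further minimal fillings. We also prove that for $n=3$ and $b\ge3$ every minimal filling is obtained by rational blowdowns, which was known for $b\ge4$.
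\end{abstract}

\maketitle

\section{Introduction}

The link of a normal surface singularity has a canonical contact structure $\xican$, and the minimal resolution is one of its symplectic fillings. The other minimal fillings were classified by Lisca \cite{Lis} for lens spaces, by Bhupal and Ono \cite{BOn} for the remaining quotient singularities (see also \cite{PPSU}), and by Starkston \cite{Sta1} for several families of Seifert 3-manifolds.

One would like to produce these fillings from the minimal resolution by surgery, and the natural operation is the \emph{rational blowdown} \cite{FS,Par,SSW}. It gives all minimal fillings for quotient singularities \cite{BOz,CP1}, and for Seifert 3-manifolds with three singular fibers and central weight at most $-4$ \cite{CP2}. Starkston \cite{Sta2} found fillings that it does not give. Choi and Park \cite{CP3} then obtained a necessary condition, which is sufficient in part of the range where it is defined. In this paper we give a necessary and sufficient condition on all of that range.

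Let $Y=Y(-b;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n))$, with $b\ge2$, be the boundary of the star-shaped plumbing $\Gamma$ of spheres with central weight $-b$ whose $i$th leg is given by the continued fraction of $\alpha_i/\beta_i$. Suppose that $b\ge n+1$ and put $d=b-1$. Then $(Y,\xican)$ has a concave cap $K$, which consists of a sphere $C^0$ of square $+1$ and $d$ arms. The $i$th arm is a chain $C^i_1,\dots,C^i_{m_i}$ of spheres of squares $-a_{i1},\dots,-a_{im_i}$. For $i\le n$ we have $[a_{i1},\dots,a_{im_i}]=\alpha_i/(\alpha_i-\beta_i)$ with all $a_{ir}\ge2$, and each of the other arms is a single $(-1)$-sphere. We call the $C^i_r$ \emph{components} and the $C^i_1$ \emph{lines}.

If $W$ is a filling of $(Y,\xican)$, then $M=W\cup K$ is a blow-up of $\CP$. A basis of $H_2(M)$ consists of $l=[C^0]$ and a set $\cE$ of exceptional classes. The expressions of the components in this basis are the \emph{homological data} of $W$. We say that $e\in\cE$ \emph{lies on} a component $C$ (or that $C$ \emph{carries} $e$) if $e\cdot C=1$, and that $e$ \emph{leads} $C$ if $e\cdot C=-1$. Blowing down to $\CP$ turns the lines into a symplectic line arrangement $S$. Its intersection points correspond to the classes lying on at least two lines. A point on at least three lines is a \emph{multi-intersection point}, and $N_S$ is the number of these.

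Choi and Park proved that $N_S\le1$ whenever $W$ is obtained from the minimal resolution by a sequence of rational blowdowns. They proved the converse for $b\ge n+2$ and disproved it for $b=n+1$ \cite[Theorems 1.1, 1.2 and 5.1]{CP3}. The missing condition is the following.

\begin{defn}\label{lock}
A class $e\in\cE$ is \emph{private} if it appears in exactly one arm, and \emph{shared} if it appears in several. If a shared class $e$ leads a component of some arm, then it lies on exactly one component $C$ of that arm. We say that $C$ \emph{owns} $e$, and we draw an arrow from $C$ to every other component on which $e$ lies.

A component is \emph{free} if it carries a private class. It is \emph{accessible} if it is the end of a directed path, possibly of length zero, that starts at a free component. A filling is \emph{locked} if $N_S=1$ and the class of the multi-intersection point has an owner that is not accessible.
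\end{defn}

Fillings are considered up to symplectic deformation equivalence. Our first theorem strengthens the necessary condition and applies to a larger class of surgeries.

\begin{thm}\label{thm1}
Let $b\ge n+1$. If a filling $W$ of $(Y,\xican)$ is obtained from the minimal resolution by rational blowdowns, blow-ups and blow-downs, in any order, then $N_S\le1$ and $W$ is not locked.
\end{thm}

The second theorem shows that there is no other obstruction.

\begin{thm}\label{thm2}
Let $b\ge n+1$, and let $W$ be a minimal filling of $(Y,\xican)$ that has $N_S\le1$ and is not locked. Then $W$ is obtained from the minimal resolution by a sequence of rational blowdowns through minimal fillings. The blown-down graphs can all be taken linear, except that for $(n,b)=(3,4)$ one of them may be a three-legged graph $\Gamma_{p,q,r}$.
\end{thm}

\begin{cor}
Let $b\ge n+1$. Every minimal filling with $N_S=0$ is obtained by a sequence of rational blowdowns. The same holds for every minimal filling that is obtained by rational blowdowns, blow-ups and blow-downs.
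\end{cor}

No filling is locked when $b\ge n+2$ (Lemma~\ref{nolock}), so these theorems contain the criterion of \cite{CP3}. In Section~\ref{examples} we construct locked fillings for every $n\ge4$. For three singular fibers there is no obstruction, even below the range in which $S$ is defined.

\begin{thm}\label{thm3}
If $n=3$ and $b\ge3$, then every minimal filling of $(Y,\xican)$ is obtained from the minimal resolution by a sequence of rational blowdowns through minimal fillings.
\end{thm}

For $b\ge4$ this is the main theorem of \cite{CP2}. The new case $b=3$ completes the three-legged graphs with reduced fundamental cycle. We make no claim for $b\le n$ apart from this case.

To prove Theorem~\ref{thm2} we run the surgeries backwards. In the homological data of any unlocked filling with $N_S\le 1$, other than the resolution, we find the data of a rational homology ball. We replace them by the data of the corresponding plumbing and check that the hypotheses persist.

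\begin{remark}
We encode homological data by the incidence matrices of de Jong and van Straten \cite{dJvS}, which were applied to Stein fillings in \cite{PS}. Lemmas~\ref{basic} and~\ref{standard} are variants of results in \cite{Lis} and \cite[Section 3]{Sta2}. Proposition~\ref{root} is a homological version of \cite[Proposition 3.2]{CP3}. The use of \cite{BS} to control the arrangement also comes from \cite{CP3}, where classes confined to one arm play a role in the counterexamples. Comparison with smaller caps is an idea from \cite{CP2}.
\end{remark}

\section{Preliminaries}

\subsection{Caps and rational blowdowns}
Let $G$ be a negative definite, linear or star-shaped configuration of symplectic spheres of square at most $-2$ in the interior of a filling. It has a standard convex neighborhood, which depends only on the graph up to deformation \cite{GS}. A \emph{rational blowdown} replaces this neighborhood by a symplectic filling $B$ of its boundary that has the rational homology of a ball. We regard the gluing map as part of $B$. We use four known facts.

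\begin{itemize}
\item[(F1)] For $b\ge n$, the \emph{dual configuration} is a sphere of square $b-n$ with the $n$ arms given by $\alpha_i/(\alpha_i-\beta_i)$. It has a neighborhood that is a concave cap for $(Y,\xican)$ \cite{SSW,Sta1}. If it is embedded in a closed symplectic manifold, then after a deformation supported near it, the complement of a small neighborhood is a filling of $(Y,\xican)$ \cite{LM}. The contact boundary is unchanged on passing to the total transform under a blow-up at a node or a smooth point \cite{LMin}. The cap $K$ is such a total transform.
\item[(F2)] The pair $(M,C^0)$ is a blow-up of $\CP$ away from a line \cite{McD}. Thus $\cE$ is the set of classes with $e\cdot l=0$, $e^2=-1$ and $c_1(e)=1$, and these have positive area. A filling is minimal if and only if no exceptional class is orthogonal to all spheres of the cap \cite[Lemma 4.5]{Lis}, \cite{MO}.
\item[(F3)] Two minimal fillings with the same homological data and $N_S\le1$ are deformation equivalent \cite[Section 4]{Sta2}; see also \cite[Section 2.2]{CP3}.
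\item[(F4)] If $G$ has at least three legs and can be rationally blown down, then its central weight is at least $-4$, with equality only for the three-legged graphs $\Gamma_{p,q,r}$ \cite[Theorems 1.4 and 1.6]{BS}.
\end{itemize}

We assume $b\ge n+1$ until Section~\ref{three}. The identification of $\partial W$ with the boundary of the cap is arbitrary.

\subsection{Patterns}
A \emph{hole} is a pair $h=(i,r)$ with $1\le i\le d$ and $1\le r\le m_i$. Two holes in different arms form a \emph{cross pair}. Put $A_h=[C^i_1]+\dots+[C^i_r]$ and $w(h)=1-A_h^2$. Then
\[
w(i,1)=a_{i1}+1,\qquad w(i,r)=w(i,r-1)+a_{ir}-2 .
\]
So $w=2$ on the $(-1)$-arms, while on the other arms $w$ is at least $3$ and nondecreasing. Every system of weights of this kind comes from a unique cap.

Write $A_h=l+\sum x_ee$. The adjunction formula gives $\sum x_e(x_e+1)=0$, so $e\cdot A_h\in\{0,1\}$. We say that $e$ \emph{contains} $h$ if $e\cdot A_h=1$, and in this way we regard classes as sets of holes. The products $A_h\cdot A_{h'}$ give the following rules.
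\begin{itemize}
\item[(P1)] Each hole $h$ is contained in exactly $w(h)$ classes.
\item[(P2)] Each cross pair is contained in exactly one class.
\item[(P3)] For $r<s$, exactly one class contains $(i,r)$ but not $(i,s)$.
\end{itemize}
A \emph{pattern} is a finite family $\tau$ of sets of holes, repetitions allowed, that satisfies (P1)--(P3). We call its members classes. The formula $A_h=l-\sum_{e\ni h}e$ assigns to the components vectors with the intersection numbers of $K$, so Definition~\ref{lock} makes sense for patterns. A filling with pattern $\tau$ is minimal if and only if no class is empty. Its second Betti number is $|\tau|$ minus the number of holes.

A class lies on $C^i_r$ if it contains $(i,r)$ but not $(i,r-1)$, and it leads $C^i_r$ in the opposite situation. By (P3), a component $C$ that is not a line has exactly one leading class $e_C$.

Now let $G$ be a configuration of symplectic spheres in $W$. Adjunction and positivity of area show that each sphere $D$ of $G$ has class $e_D-\sum e$, where the sum is over distinct classes of smaller area than $e_D$. We use the words \emph{leads} and \emph{lies on} for these spheres too. More generally, an \emph{extension} of a pattern by $G$ assigns to the spheres of $G$ vectors of this form, orthogonal to $K$ and with the intersection numbers of $G$. We require that $G$ contain no \emph{cycle}, meaning a cyclic sequence of spheres in which the leading class of each lies on the preceding one. In the next lemma a \emph{sphere} is a component or a member of $G$.

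\begin{lem}\label{basic}
Consider a pattern, possibly extended by $G$.
\begin{enumerate}
\item Distinct spheres have distinct leading classes. The classes can be totally ordered by \emph{age} so that $e_X$ is older than every class lying on $X$.
\item Let $X\ne X'$ be spheres, not both lines, and let $k$ classes lie on both. Then $X\cdot X'+k$ equals $1$ if the leading class of one lies on the other, and equals $0$ otherwise. In particular, any two spheres carry at most one common class.
\item A class that lies on three spheres lies only on lines.
\end{enumerate}
\end{lem}

\begin{proof}
Two spheres with the same leading class would intersect negatively. Suppose that distinct spheres form a cycle, and let $Z$ be their sum. Every coefficient of $Z$ is nonpositive, so $A_h\cdot Z\le0$ for all $h$. The cycle contains some component $C^i_r$. If $r$ is minimal for this $i$, then $A_{(i,r-1)}\cdot Z=1$, a contradiction. This proves (1), and (2) follows by multiplying out.

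For (3), let $e$ lie on $X$, $X'$ and $X''$, where $X$ is not a line and has the youngest leading class among the three. By (2), $e_X$ lies on both $X'$ and $X''$. These two spheres then carry two common classes, which is impossible.
\end{proof}

Call a class \emph{terminal} if it leads no component, and a \emph{satellite} if it lies on two components of one arm. Along an arm, the nonzero numbers $e\cdot C^i_r$ alternate in sign and begin with $+1$. Hence a satellite is not terminal, and it is private by Lemma~\ref{basic}(3). A shared class therefore lies on exactly one component of each arm in which it appears, as asserted in Definition~\ref{lock}. A class owned by $C^i_r$ contains $(i,r)$ but not $(i,m_i)$. By (P3), \emph{a component owns at most one class}.

The \emph{region} of a set of components in distinct arms consists of the holes $(i,s)$ for which the set contains some $C^i_r$ with $r\le s$. If $e$ is not a satellite, let $R(e)$ be the region of the components carrying $e$. If $e$ is terminal, it consists of all the holes of $R(e)$. If $e$ leads $C^k_s$, it consists of all of them except the $(k,t)$ with $t\ge s$.

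\begin{lem}\label{realize}
Suppose that a pattern has $N_S\le1$, or that one of its lines has at most two intersection points. Then it is the pattern of a filling. If it is extended by $G$, the filling can be chosen to contain $G$ with the prescribed classes.
\end{lem}

\begin{proof}
The arrangement consists either of a pencil and some general lines, or of two pencils with a common line. So it is realized by complex lines, and we add a general line $C^0$. Blow up once for each class, from the oldest to the youngest, at a point that lies on exactly the spheres carrying that class. The exceptional curve becomes the sphere led by the class, if there is one.

Such a point always exists. For a class on several lines it is the corresponding point of $S$. Any other class lies on at most two spheres, and these have already been created. If it lies on two, they still meet, by Lemma~\ref{basic}(2). Their common point is on no third sphere, since the curves have normal crossings away from the multi-intersection points not yet blown up. In the remaining cases we choose a general point.

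The result is a projective surface containing $K\sqcup G$ with the required classes, and (F1) applies.
\end{proof}

\begin{lem}\label{standard}
Among the patterns without empty classes, exactly one has the largest number of classes. It is characterized by two conditions: there is no satellite, and if $d\ge2$ then a terminal class lies on all the lines. It is the pattern of the minimal resolution, however the cap is glued.
\end{lem}

\begin{proof}
Let $\deg e$ be the number of components carrying $e$, and let $r_i$ be the length of the $i$th leg of $\Gamma$, with $r_i=0$ for $i>n$. Duality of continued fractions gives $\sum_r(a_{ir}-1)=r_i+m_i-1$. Hence $\sum_e\deg e=\sum_i(r_i+m_i+1)$.

Every other line has a class in common with $C^1_1$, so $\sum_e(\deg e-1)\ge d-1$. It follows that $|\tau|\le b_2(\Gamma)+\sum m_i$. The minimal resolution attains this bound. Equality holds if and only if one class lies on all the lines and every other class has degree one.

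Let $d\ge2$. If the class on all the lines led a component, then by Lemma~\ref{basic}(2) that component and a line of another arm would carry a common class. So equality forces it to be terminal. Conversely, if it is terminal, it contains all cross pairs, and the other classes are private. This proves the characterization. Finally, in the case of equality Lemma~\ref{basic}(2) shows that the leading class of $C^i_r$ lies on $C^i_{r-1}$, and this determines the pattern.
\end{proof}

We call this the \emph{standard} pattern.

\subsection{The effect of a rational blowdown}

\begin{lem}\label{glue}
Let $W$ be obtained from $W'$ by rationally blowing down $G$, using the ball $B$. Let $\cO$ be a set of classes of $W'$ whose span contains the classes of $G$. Then the pattern of $W$ arises from that of $W'$ by replacing $\cO$ with a family $\cN$. Each hole, and each pair of holes, is contained in equally many members of $\cO$ and of $\cN$.

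Moreover, $\cN$ is a set of vectors in $\Q\cO$ that depends only on $B$ and on the classes of $G$ in $\Z\cO$. A vector $f\in\cN$ contains $h$ if and only if $f\cdot A_h=1$ in $H_2(W'\cup K;\Q)$.
\end{lem}

\begin{proof}
Put $M'=W'\cup K$ and $M=W\cup K$, and identify homology with cohomology. Let $V$ be the convex neighborhood of $G$. Since $\partial V$ is a rational homology sphere, $H^2(M;\Q)$ is the orthogonal complement of $G$ in $H^2(M';\Q)$. Let $\pi$ be the orthogonal projection onto it. The restriction $H^2(V)\to H^2(\partial V)$ is onto, so the Mayer--Vietoris sequence gives
\[
H^2(M;\Z)=\{\pi(x): x\in H^2(M';\Z),\ x|_{\partial V}\text{ extends over }B\}.
\]
Also $c_1(M)=\pi(c_1(M'))$.

The restriction $x|_{\partial V}$ depends only on the products of $x$ with the spheres of $G$. Hence $H^2(M;\Z)$ is the orthogonal sum of the span of $l$ and $\cE\setminus\cO$ with a lattice $\Lambda\subset\Q\cO$, and $\Lambda$ depends only on the stated data. By (F2), $\Lambda$ has the basis $\cN=\{f\in\Lambda: f^2=-1,\ c_1(f)=1\}$.

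The classes $A_h$ are orthogonal to $G$, so they are unchanged. Therefore $\sum_{e\in\cO,\,e\ni h}e=\sum_{f\in\cN,\,f\ni h}f$ for every $h$. Taking products of these vectors gives the equality of counts.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

We first study local changes of patterns in general.

\begin{defn}
Let $C_1,\dots,C_\mu$ be components in distinct arms, with region $R$. A subfamily of a pattern is a \emph{piece} with \emph{roots} $C_1,\dots,C_\mu$ if its members are contained in $R$, every cross pair in $R$ is contained in a member, and each root carries at least two members. The piece is \emph{concurrent} if some member lies on all the roots.

An \emph{exchange} replaces a piece by a family in which each hole and each pair of holes is contained in the same number of members as before.
\end{defn}

The result of an exchange is again a pattern, and the new family is a piece with the same roots. A piece with $\mu\le2$ is always concurrent.

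\begin{lem}\label{roots}
All roots of a concurrent piece are accessible. If $\mu\ge2$ and the member lying on all the roots has an owner, then this owner is free.
\end{lem}

\begin{proof}
If $\mu=1$, all nonempty members are private. Let $\mu\ge2$, and let $e$ lie on all the roots. If $e$ is terminal, it contains every cross pair of $R$. Then no other member is shared, so every root is free.

Otherwise $e$ is owned by a root, say $C_1$. It contains the hole of $C_1$ and all holes of $R$ in the other arms. By (P2), a second member on $C_1$ is private. So $C_1$ is free, and it has an arrow to each of the other roots.
\end{proof}

\begin{prop}\label{invariance}
Exchanging a concurrent piece for a concurrent piece changes neither the incidences of $S$ nor the property of being locked.
\end{prop}

\begin{proof}
A member of either piece that lies on two lines must be the member lying on all the roots. So the incidences of $S$ do not change. Let $\cU$ be the family of classes outside the piece, which is common to the two patterns.

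We claim the following. \emph{If a component $X$ is not a root and carries a shared class $g\in\cU$, then no shared member of either piece lies on $X$, and $X$ is free in one pattern if and only if it is free in the other.}

Let $X=C^k_t$. If $(k,t)\notin R$, no member lies on $X$. Otherwise $(k,t-1)\in R$ as well. Suppose that a shared class lies on $X$ and contains a hole $x$ of another arm. By (P2), the class containing $x$ and $(k,t-1)$ does not contain $(k,t)$, so it is $e_X$. For the class $g$ we have $x\notin R$, and hence $e_X\in\cU$. For a shared member we would have $x\in R$, and $e_X$ would be a member. So there is no shared member on $X$.

Since $e_X\in\cU$, the number of members on $X$ is the number containing $(k,t)$ minus the number containing $(k,t-1)$. This is the same for both pieces, and the claim follows.

Now suppose that the first pattern has a unique multi-intersection class $P$ and is not locked. If $P$ is in the piece, the second pattern is not locked by Lemma~\ref{roots}. If $P\in\cU$ is terminal, there is nothing to prove. Otherwise take a path $X_0\to\dots\to X_u$ from a free component to the owner of $P$, and let $g_a$ be the class owned by $X_a$. Let $a$ be minimal such that $g_a,\dots,g_u\in\cU$. The path from $X_a$ to $X_u$ exists in both patterns.

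If $X_a$ is a root, it is accessible in the second pattern by Lemma~\ref{roots}. If not, the claim shows that $a=0$, since otherwise the shared member $g_{a-1}$ would lie on $X_a$. The claim then shows that $X_0$ is free in the second pattern. In both cases the second pattern is not locked. The converse follows by symmetry.
\end{proof}

Next we show that a configuration of spheres determines a concurrent piece.

\begin{prop}\label{root}
Let $G$ be a connected configuration of symplectic spheres in a filling, and let $\cO$ be the set of classes appearing in $G$. Let $D^0$ be the sphere of $G$ with the oldest leading class $e_0$. Then every other member of $\cO$ is contained in $e_0$ and is not shared. If $e_0$ is not empty, then $\cO$ is a concurrent piece whose roots are the components carrying $e_0$.
\end{prop}

\begin{proof}
Let $G_0$ be the smallest set of spheres of $G$ that contains $D^0$ and contains every sphere whose leading class lies on a sphere of $G_0$.

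Suppose that $D'\in G_0$ and that $e_{D'}$ lies on a sphere $D$ of $G$. We show that $D\in G_0$, by induction on $e_{D'}$ from old to young. Since $D'\ne D^0$, the class $e_{D'}$ lies on some $D''\in G_0$. If $D''\ne D$, Lemma~\ref{basic}(2) gives two possibilities. Either $e_D$ lies on $D''$, and then $D\in G_0$, or $e_{D''}$ lies on $D$, and the induction hypothesis applies.

By Lemma~\ref{basic}(2) again, $G_0$ is closed under adjacency. So $G_0=G$.

The relations $A_h\cdot D=0$ say that the classes lying on $D$ partition the holes of $e_D$. Hence every member of $\cO$ is contained in $e_0$. By (P2), no member other than $e_0$ is shared. The class $e_0$ is terminal by Lemma~\ref{basic}(1), so its set of holes is $R(e_0)$. Finally, each root carries $e_0$ and one of the classes on $D^0$.
\end{proof}

\begin{prop}\label{forward}
Let $W$ be obtained from a filling $W'$, not necessarily minimal, by rationally blowing down $G$. If $N_{S'}\le1$ and $W'$ is not locked, then $N_S\le1$ and $W$ is not locked.
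\end{prop}

\begin{proof}
Take $\cO$, $D^0$ and $e_0$ as in Proposition~\ref{root}, and $\cN$ as in Lemma~\ref{glue}. If $e_0$ is empty, only empty classes change. Otherwise the surgery exchanges $\cO$ for $\cN$. If $\cN$ is concurrent, we apply Proposition~\ref{invariance}.

Assume that $\cN$ is not concurrent. Then $\mu\ge3$, the roots are lines, and $e_0$ is the multi-intersection point of $S'$. So every multi-intersection class of $S$ belongs to $\cN$. If $\mu=3$ there is none, and we are done.

Let $\mu\ge4$. The classes on $D^0$ partition $R(e_0)$ and are not shared. There are thus at least $\mu$ of them, and $D^0\cdot D^0\le-5$. By (F4), removing $D^0$ from $G$ leaves at most two connected configurations. Apply Proposition~\ref{root} to each of them. All classes appearing in it are contained in one member of $\cO\setminus\{e_0\}$, and hence in one arm.

Consequently at least two roots, say $C_1$ and $C_2$, carry exactly two members of $\cO$, namely $e_0$ and one class on $D^0$. They then carry exactly two members of $\cN$. Let these be $x,y$ for $C_1$ and $x,z$ for $C_2$. A root that does not carry $x$ must carry both $y$ and $z$. There is at most one such root, and there is one because $\cN$ is not concurrent. So $x$ lies on $\mu-1$ roots, and it is the only multi-intersection point of $S$.

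Suppose that $x$ leads a component $X$. We may assume that $X$ is not in the arm of $C_1$. By Lemma~\ref{basic}(2), some class other than $x$ lies on both $X$ and $C_1$. It contains a cross pair of $R(e_0)$, so it belongs to $\cN$ and equals $y$. But $y$ lies on two lines, which contradicts Lemma~\ref{basic}(3). Thus $x$ is terminal, and $W$ is not locked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Transport the gluing of the cap from $W$ back along the sequence. By Lemma~\ref{standard}, the minimal resolution has $N_S\le1$ and is not locked. Deformations do not change the pattern, and blow-ups and blow-downs add or remove an empty class. Proposition~\ref{forward} handles the rational blowdowns.
\end{proof}

\begin{remark}
Rational blowdowns along trees that are not star-shaped do exist \cite{BPS}, but they cannot occur in our minimal fillings. Indeed, in the proof of Proposition~\ref{root}, a class on two spheres of $G$ would be empty, by Lemma~\ref{basic}(2) and the partition property. Also, two nonempty terminal classes contained in one arm both contain its last hole. So a sphere $D\ne D^0$ carries at most one leading class of $G$, and it has at most two neighbors.
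\end{remark}

\section{Proof of Theorem~\ref{thm2}}

In this section $W$ is a minimal filling with $N_S\le1$, and $\tau$ is its pattern.

\subsection{Blocks}
We first describe the pieces that come from rational homology balls.

\begin{defn}
A piece $\cN$ with $\mu$ roots is a \emph{block} if the following hold.
\begin{itemize}
\item[(B1)] Every component that carries a member is a root or is led by a member.
\item[(B2)] Every component that is led by a member carries a member.
\item[(B3)] Exactly $\mu$ members are terminal.
\end{itemize}
An arm is \emph{heavy} for $\cN$ if one of its holes is contained in at least three members.
\end{defn}

\begin{prop}\label{block}
A block $\cN\subset\tau$ can be exchanged for a concurrent piece $\cO$ with $|\cO|>|\cN|$ and no empty members, such that the following hold.
\begin{enumerate}
\item If $\mu\ge2$, the member of $\cO$ lying on all the roots is terminal.
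\item If the new pattern $\tau'$ has $N_{S'}\le1$, it is the pattern of a minimal filling $W'$, and $W$ is obtained from $W'$ by one rational blowdown. The blown-down graph has one leg for each heavy arm.
\end{enumerate}
\end{prop}

\begin{proof}
Mark the roots and the components led by members of $\cN$. Cut the region $R$ into intervals, called \emph{atoms}, one beginning at the hole of each marked component. By (B1), every member is a union of atoms. By (B3), the number of atoms is $|\cN|$.

We show that $\cN$ is a pattern for a smaller cap whose holes are the atoms. Let the weight of an atom be the number of members containing it. In each arm the first weight is at least $2$, and the weights are nondecreasing by (B2). Rule (P2) is inherited from $\tau$.

For (P3), let $C^i_r$ and $C^i_s$ be marked, with $r<s$. Take the oldest member $e$ that leads one of $C^i_{r+1},\dots,C^i_s$. It lies on none of these components, by (B1) and Lemma~\ref{basic}(1). So it contains $(i,r)$ but not $(i,s)$. It is the only such member, by (P3) for $\tau$.

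An atom of weight $2$ now has exactly one member in common with every other atom, so we may regard it as an arm by itself. The remaining atoms form one arm for each heavy arm of $K$. Thus $\cN$ is a pattern for the cap $K_0$ of a star-shaped graph $G$, with one leg for each heavy arm.

If some atom has weight $2$, the corresponding line has at most two intersection points. Otherwise the lines of $K_0$ correspond to the roots, and there is at most one multi-intersection point. By Lemma~\ref{realize}, $\cN$ is the pattern of a filling $B$ of the boundary of $G$. Since $|\cN|$ equals the number of atoms, $b_2(B)=0$. The Mayer--Vietoris sequence of $B\cup K_0$ then shows that $B$ is a rational homology ball.

Let $\cO$ be the standard pattern of $K_0$, with its members read as subsets of $R$. Then $|\cO|=|\cN|+b_2(G)$, and passing from $\cN$ to $\cO$ is an exchange. Lemma~\ref{standard} shows that $\cO$ is concurrent and satisfies (1).

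Gluing $K_0$ to the plumbing $G$ expresses the classes of $G$ in $\Z\cO$. The same expressions extend $\tau'$ by $G$, because the part of each $A_h$ in $\Z\cO$ is either zero or the exceptional part of the class of an atom. Lemma~\ref{realize} gives a minimal filling $W'\supset G$ with pattern $\tau'$.

Rationally blow down $G\subset W'$ using $B$. By Lemma~\ref{glue}, the effect on $\cO$ is the same as for the cap $K_0$, where it replaces $\cO$ by $\cN$. The result therefore has pattern $\tau$, and it is $W$ by (F3).
\end{proof}

\subsection{Construction of blocks}
For a class $e$ that is not a satellite, we define a family $\langle e\rangle$ recursively. If $e$ is terminal, put $\langle e\rangle=\{e\}$. Suppose that $e$ leads a component $X$. For each component $C$ that carries $e$ and is not in the arm of $X$, Lemma~\ref{basic} gives a unique class $e'$ on $X$ and $C$. It is younger than $e$ and lies on no other component. We call it a \emph{successor} of $e$. Let $\langle e\rangle$ consist of $e$ and the families $\langle e'\rangle$ of its successors.

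\begin{lem}\label{chain}
Let $e$ lie on $\mu$ components in distinct arms, and take these as roots.
\begin{enumerate}
\item The members of $\langle e\rangle$ are contained in $R(e)$, and every cross pair of $R(e)$ is contained in one of them. Condition \textup{(B1)} holds. If $\mu\ge2$, then \textup{(B2)} holds and all members are shared.
\item The number of terminal members is $1$ if $e$ is terminal, and $\mu-1$ otherwise.
\item Suppose that $e$ lies on exactly two components $C$ and $C'$, and that $C$ owns no member of $\langle e\rangle$. Then each hole of $R(e)$ in the arm of $C'$ is contained in exactly one member.
\end{enumerate}
\end{lem}

\begin{proof}
The statements are clear if $e$ is terminal. Otherwise $e$ has $\mu-1$ successors $e'$, each lying on two components. The cross pairs of $R(e)$ that are not contained in $e$ are exactly the cross pairs of the regions $R(e')$. So (1) and (2) follow by induction from young to old. In (3), the same induction shows that every member lies on $C$. The statement then follows from (1) and (P2).
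\end{proof}

\begin{lem}\label{blockA}
If $\tau$ has a satellite, or a free component that owns a class, then $\tau$ contains a concurrent block with at most two heavy arms.
\end{lem}

\begin{proof}
We choose a class $e$ that is not a satellite, a component $C$ carrying $e$, and a private class $f_1$ on $C$.

If there is a satellite, let $f_1$ be the oldest one. Say it lies on $C=C^k_r$ and on $C^k_s$, with $r<s$. The leading class of $C$ cannot lie on $C^k_s$, since it would be an older satellite. By Lemma~\ref{basic}(2), the leading class $e$ of $C^k_s$ lies on $C$. It is older than $f_1$, so it is not a satellite.

If there is no satellite, let $C$ be a free component that owns a class $e$, and let $f_1$ be a private class on $C$.

In both cases $e$ leads a component $X$ in the arm of $C$. The class $f_1$ lies on $C$, possibly on $X$, and on no other component.

As long as $f_a$ leads a component $X_a$, let $f_{a+1}$ be the oldest class on $X_a$. It exists because $X_a\cdot X_a\le-2$. Suppose that $f_{a+1}$ lies on another component $C'$. The leading class of $C'$ cannot lie on $X_a$, as it would be older than $f_{a+1}$. So $f_a$ lies on $C'$, by Lemma~\ref{basic}(2). It follows that all the $f_a$ are private, and that they lie only on $C,X,X_1,X_2,\dots$. The sequence ends with a terminal class $f_q$.

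Put $\cN=\langle e\rangle\cup\{f_1,\dots,f_q\}$, with the $\mu$ components carrying $e$ as roots. The root $C$ carries $e$ and $f_1$, and every other root carries $e$ and a successor. So $\cN$ is a concurrent piece, and (B1) holds. For (B2) note that $X$ carries a successor if $\mu\ge2$, and carries $f_1$ if $\mu=1$. The number of terminal members is $(\mu-1)+1$. Thus $\cN$ is a block.

Finally, $X$ owns at most one class. So Lemma~\ref{chain}(3) applies to all successors of $e$ but at most one. For each of these successors, every hole in the corresponding arm is contained in exactly two members of $\cN$. Hence at most one arm besides that of $C$ is heavy.
\end{proof}

\begin{lem}\label{blockB}
Suppose that the lines are not all concurrent. Let $P$ be the multi-intersection class if $N_S=1$, and assume that it is terminal. If $N_S=0$, let $P$ be any class on two lines. Then $\tau$ contains a block whose roots are the lines carrying $P$ and one further line. If $P$ is terminal, the block has at most two heavy arms.
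\end{lem}

\begin{proof}
Let $C_1,\dots,C_{\mu-1}$ be the lines carrying $P$, and let $C_\mu$ be another line. The class $q_s$ on $C_s$ and $C_\mu$ lies on no other component. Put
\[
\cN=\langle P\rangle\cup\langle q_1\rangle\cup\dots\cup\langle q_{\mu-1}\rangle .
\]
The union is disjoint by (P2). Each root carries two of the classes $P,q_1,\dots,q_{\mu-1}$. By Lemma~\ref{chain}, $\cN$ is a piece satisfying (B1) and (B2), and each of the $\mu$ families has one terminal member. So $\cN$ is a block.

The line $C_\mu$ owns at most one class. If $P$ is terminal, Lemma~\ref{chain}(3) therefore shows that at most one of the arms of $C_1,\dots,C_{\mu-1}$ is heavy.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We use downward induction on $|\tau|$, which is bounded by Lemma~\ref{standard}. If $\tau$ is standard, then $W$ is the minimal resolution by (F3). Otherwise it suffices to find a block for which the pattern $\tau'$ of Proposition~\ref{block} has $N_{S'}\le1$ and is not locked.

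If $\tau$ has a satellite or a free owner, take the block of Lemma~\ref{blockA}. Then $\tau'$ has the required properties by Proposition~\ref{invariance}.

Assume that $\tau$ has neither. Then no owner is accessible. Since $\tau$ is not locked, its multi-intersection class, if there is one, is terminal.

The lines are not all concurrent. Indeed, otherwise $\tau$ would be a concurrent piece with the lines as roots. For $d\ge2$ their common class would be terminal by Lemma~\ref{roots}. So $\tau$ would be standard by Lemma~\ref{standard}.

We may therefore take the block of Lemma~\ref{blockB}, choosing $P$ terminal whenever possible. By Proposition~\ref{block}(1), $\tau'$ has exactly one multi-intersection class, and it is terminal. This completes the induction.

The blown-down graph is linear unless $N_S=0$ and all $\binom d2$ intersection classes have owners. Each line owns at most one class, so in that case $d=3$ and every arm has length at least two. Thus $(n,b)=(3,4)$. If the graph is not linear, it has three legs and central weight at most $-4$, so it is $\Gamma_{p,q,r}$ by (F4). All subsequent patterns in the induction have $N_S=1$, so this case occurs at most once.
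\end{proof}

\section{Locked fillings}\label{examples}

We begin with the cases in which locking is impossible.

\begin{lem}\label{nolock}
If all the lines are concurrent, or if $b\ge n+2$, then no filling is locked.
\end{lem}

\begin{proof}
The first case follows from Lemma~\ref{roots}. If $b\ge n+2$, there is a line $C$ of square $-1$. It carries exactly two classes and owns none. It passes through every multi-intersection point $P$, since otherwise it would have at least three intersection points. If $P$ has an owner, the second class on $C$ is a successor of $P$. Then $C$ meets all the other lines at $P$, and we are in the first case.
\end{proof}

\begin{cor}\label{small}
If $n\le3$ and $b\ge n+1$, every minimal filling is obtained from the minimal resolution by a sequence of rational blowdowns through minimal fillings.
\end{cor}

\begin{proof}
If $b=n+1$, there are at most three lines, so either $N_S=0$ or the lines are concurrent. Let $b\ge n+2$, and suppose that $N_S\ge2$. A line of square $-1$ passes through two multi-intersection points. At least four other lines pass through these points, and each of them has at least three intersection points. This forces $n\ge4$. So $N_S\le1$ in all cases, and we apply Lemma~\ref{nolock} and Theorem~\ref{thm2}.
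\end{proof}

Now let $n\ge4$, and consider
\[
Y_n=Y\bigl(-(n+1);(2n-3,n-2),(2,1),\dots,(2,1),(2n-5,2n-7)\bigr),
\]
with $n-2$ copies of $(2,1)$. The arms of its cap are $[2,n-1],[2],\dots,[2],[n-2,2]$.

\begin{prop}
The manifold $Y_n$ has a locked minimal filling with $b_2=n-3$. This filling has $N_S=1$, but it is not obtained from the minimal resolution by rational blowdowns, blow-ups and blow-downs.
\end{prop}

\begin{proof}
With $2\le i\le n-1$, put
\begin{align*}
C^1_1&=l-p-q_1-x, & C^1_2&=p-y_2-\dots-y_{n-1},\\
C^i_1&=l-p-q_i-y_i,\\
C^n_1&=l-q_1-\dots-q_{n-1}, & C^n_2&=q_1-x.
\end{align*}
These vectors have the intersection numbers of the cap. They define a pattern with $2n-1$ classes and $n+2$ holes, whose only multi-intersection class is $p$. It is realized by a minimal filling by Lemma~\ref{realize}. The class $p$ is owned by $C^1_1$. Every class is shared, so no component is accessible. Now apply Theorem~\ref{thm1}.
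\end{proof}

For $n=4$ this is a filling of $Y(-5;(5,2),(2,1),(2,1),(3,1))$ with $b_2=1$. The examples of \cite[Section 5]{CP3} have at least five singular fibers, and they are locked for the same reason.

The direction of the arrows matters. In the pattern above they are $C^n_1\to C^1_1$ and $C^1_1\to C^i_1$ for $2\le i\le n-1$. Lowering the squares of these lines $C^i_1$ by adding private classes leaves the pattern locked. This gives locked fillings with arbitrarily large $b_2$ for each $n\ge4$. In contrast, one private class on $C^n_1$ unlocks the pattern, although the owner of $p$ is still not free.

\section{Proof of Theorem~\ref{thm3}}\label{three}

By Corollary~\ref{small} we may assume that $n=b=3$. In this section $K$ is the dual configuration, so it has three arms and $C^0$ has square $0$. Let $W$ be a minimal filling, and put $M=W\cup K$ and $F=[C^0]$.

\subsection{A ruled model}
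Choose a tame almost complex structure that makes $K$ holomorphic and is otherwise generic. Then $C^0$ is a fiber of a ruling of $M$ \cite{McD}. The $C^i_1$ are disjoint sections, and the rest of each arm lies in one fiber. The curves of the singular fibers that are not in $K$ are $(-1)$-spheres, and each of them meets $K$ because $W$ is minimal. We blow down while keeping track of these curves, as in \cite{BOn} and \cite[Section 2.3]{BS}.

A singular fiber contains either a $(-1)$-sphere of multiplicity greater than one, which meets no section, or at least two $(-1)$-spheres. So it always contains one that meets at most one of the three sections. Contracting such spheres repeatedly, we reach a minimal ruled surface with three disjoint sections. This surface is $Q=S^2\times S^2$, and the sections $H_1,H_2,H_3$ are fibers of its second ruling.

The image of $K$ in $Q$ consists of $C^0$, the $H_i$, and some number $c$ of further fibers of the first ruling, at most one from each arm. We number the arms so that these fibers are $V_1,\dots,V_c$, with $V_j$ coming from the $j$th arm.

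Every blow-up in $M\to Q$ has its center on the current image of $K$, since otherwise $M$ would contain a $(-1)$-sphere disjoint from $K$. The center lies on one or two curves of that image. Let $\nu$ be the number of centers lying on two.

\begin{lem}\label{count}
We have $b_2(W)=b_2(\Gamma)+c-\nu$ and $\nu\ge2c$. If $\nu=0$, then $W$ is the minimal resolution.
\end{lem}

\begin{proof}
Let $N$ be the number of blow-ups, and let $r_i$ be the length of the $i$th leg of $\Gamma$. The curve $C^i_r$ is blown up $a_{ir}$ times if it survives in $Q$, and $a_{ir}-1$ times otherwise. Hence $N+\nu=c+\sum(r_i+m_i)$. Together with $b_2(W)=N+1-\sum m_i$, this gives the formula. The points $V_j\cap H_i$ with $i\ne j$ must be blown up, so $\nu\ge2c$.

If $\nu=0$, then $c=0$. Each center is then a general point of a prescribed curve, and $C^i_{r+1}$ arises from a point of $C^i_r$. These choices form a connected family, so there is only one such filling up to deformation. By the formula, the minimal resolution has $\nu=0$.
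\end{proof}

\subsection{Reduction to a smaller cap}

\begin{lem}\label{inherit}
Suppose that $M\to Q$ factors through $M_0$. Let $K_0\supset C^0$ be the image of $K$ in $M_0$, possibly with one sphere omitted. Assume that an omitted sphere is a smooth fiber of one of the two rulings, and that $K_0$ contains another smooth fiber of that ruling.

Suppose that $K_0$ is a cap for some $(Y_0,\xican)$, and that the complementary filling $W_0$ is obtained from a minimal filling $W'_0$ by a rational blowdown. Then $W$ is obtained from a minimal filling by a rational blowdown.
\end{lem}

\begin{proof}
Let $U$ be a concave neighborhood of $K_0$. Move the omitted sphere into $U$ through smooth fibers. The remaining blow-ups have their centers on the image of $K$, so after a deformation they take place in $U$. Perform the same blow-ups in $M_0'=W_0'\cup U$. We obtain a manifold $M'\supset K$, and by (F1) a filling $W'\supset W'_0$ of $(Y,\xican)$. The given rational blowdown turns $W'$ into $W$.

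It remains to see that $W'$ is minimal. An exceptional class of $M'$ orthogonal to $F$ either comes from $M'_0$, or equals $e$ or $F-e$ for one of the remaining blow-ups $e$. A class from $M'_0$ has nonzero product with a sphere of $K_0$ by (F2), and hence with its proper transform. The class $e$ has nonzero product with a curve of $K$ passing through its center. That center is on at most one of the three sections, so $F-e$ has nonzero product with a section. Thus no exceptional class is orthogonal to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A rational blowdown decreases $b_2$. By Lemma~\ref{count}, it therefore suffices to verify the hypotheses of Lemma~\ref{inherit} whenever $\nu>0$.

\emph{Case $c=0$.} We may assume that a center lying on two curves is over $H_1$. Let $M_0$ be the result of the blow-ups over $H_1$. Let $K_0$ consist of $H_2$, $C^0$ and the first arm, so that $H_3$ is omitted. This is a chain with squares $0,0,-a_{11},-a_{12},\dots$. Blow up $H_2\cap C^0$, and blow down the transforms of $H_2$ and $C^0$. The result is the chain $+1,\,1-a_{11},\,-a_{12},\dots$, which is Lisca's cap for $L(\alpha_1,\beta_1)$ \cite{Lis}.

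So $W_0$ is a filling of this lens space. It is minimal, because each class $e$ meets the first arm and each class $F-e$ meets $H_2$. The count in Lemma~\ref{count}, applied to the first arm alone, gives $b_2(W_0)<r_1$. Hence $W_0$ is not the minimal resolution. By Corollary~\ref{small}, it is a rational blowdown of a minimal filling.

\emph{Case $c\ge1$.} Put $c_0=\min(c,2)$. For $j\le c_0$ and $i\ne j$, consider the chain of curves in $M$ over $V_j\cap H_i$ that joins $V_j$ to $H_i$. It passes from one arm to another, so it contains a $(-1)$-sphere $E_{ji}$. If $c=1$, choose in addition one $(-1)$-sphere over a blown-up point of $H_1$. We have now chosen $c_0+2$ spheres.

Let $M_0$ be the result of performing only the blow-ups needed to create these spheres. Every other exceptional curve of $M_0$ has square at most $-2$, so it belongs to the image of $K$. Let $K_0$ be this image, with $V_3$ omitted if $c=3$. If $M_0\to Q$ consists of $N_0$ blow-ups, then the number of spheres in $K_0$ is
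\[
4+c_0+\bigl(N_0-(c_0+2)\bigr)=N_0+2=b_2(M_0).
\]

The arms of $K_0$ are chains. They are pairwise disjoint, since two of them could meet only over a point $V_j\cap H_i$, where $E_{ji}$ separates them. Each $H_i$ has square at most $-1$ in $M_0$, and all other curves in the arms have square at most $-2$.

As long as an arm begins with a $(-1)$-sphere, blow that sphere down. We end with a central sphere of square $b_0-n_0\ge0$ and $n_0\le3$ arms whose spheres have square at most $-2$, where $b_0\ge3$. This is the dual configuration of a negative definite linear or star-shaped graph $G$.

By (F1), $W_0$ is a filling of the boundary of $G$. The count above shows that it is a rational homology ball. So $W_0$ is a rational blowdown of the plumbing $G$, which is a minimal filling, and Lemma~\ref{inherit} applies.
\end{proof}

\end{document}
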